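# Powers of abelian varieties with many moduli are not isogenous to Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a very general member of a subvariety $Z\subset\mathcal A_g$. We prove that no power $A^k$ with $k\ge2$ is isogenous to the Jacobian of a smooth connected curve, provided that $Z$ has dimension at least $2g$ or meets the hyperelliptic locus in dimension at least $g+2$. This extends work of de Gaay Fortman and Schreieder on subvarieties containing the whole hyperelliptic locus. It follows that, for $g\ge 2$, a family of $g$-dimensional abelian varieties with a power isogenous to a product of Jacobians has at most $3g-3$ moduli. This bound is optimal.

## 1. Introduction

All varieties are complex. Curves are smooth, projective, connected and of positive genus unless stated otherwise. Sending a curve $C$ to its Jacobian $JC$, we view the hyperelliptic locus $\mathcal H_g$ and the moduli space $\mathcal M_g$ inside the moduli space $\mathcal A_g$ of principally polarized abelian varieties. We prove the following.

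**Theorem 1.1.** *Let $Z\subset\mathcal A_g$ be a closed irreducible subvariety and let $A$ be a very general member of $Z$. Suppose that one of the following conditions holds:*

1. *$\dim Z\ge 2g$;*
2. *$\dim(Z\cap\mathcal H_g)\ge g+2$.*

*Then there is no integer $k\ge2$ for which $A^k$ is isogenous to the Jacobian of a curve.*

The closest earlier result is due to de Gaay Fortman and Schreieder [GS, Theorem 1.1]. They consider a very general curve $X$ in a subvariety of $\mathcal M_g$ that contains $\mathcal H_g$, where $g\ge4$. They show that an isogeny $(JX)^k\to JC_1\times\dots\times JC_n$ forces $k=n$ and $C_i\cong X$.

Once $k=n$ is known, the second assertion is the case $k=1$, which goes back to Bardelli–Pirola [BP] and Naranjo–Pirola [NP]. Theorem 1.1 concerns the first assertion, which is the one about powers. Condition (1) removes the hyperelliptic locus from the hypotheses, and asks nothing about degenerations, monodromy or endomorphisms. Condition (2) requires only $g+2$ of its $2g-1$ dimensions, and allows $g=3$.

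**Corollary 1.2.** *Let $Z\subset\mathcal M_g$ be an irreducible subvariety satisfying (1) or (2), and let $X$ be a very general member. If $(JX)^k$ is isogenous to $JC_1\times\dots\times JC_n$, then $k=n$ and each $JC_i$ is isogenous to $JX$. If $g>3\operatorname{codim}(Z)+4$, then moreover $C_i\cong X$ for all $i$.*

The last statement uses the case $k=1$, due to Marcucci, Naranjo and Pirola [MNP]. Some extra hypothesis is needed for it, as $Z=\mathcal M_3$ shows.

By [GS, Theorem 1.2], no power of a very general member of $\mathcal A_g$, $g\ge4$, is isogenous to a product of Jacobians. We determine the exact number of moduli that forces this conclusion.

**Theorem 1.3.** *Let $g\ge2$ and let $A$ be a very general member of an irreducible subvariety $Z\subset\mathcal A_g$. If some positive power of $A$ is isogenous to a product of Jacobians, then $\dim Z\le 3g-3$. In case of equality, $A$ is itself isogenous to the Jacobian of a curve.*

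Both this theorem and the first case of Theorem 1.1 come from a bound that does not depend on the multiplicities of the isogeny factors.

**Theorem 1.4.** *Let $\mathcal C\to S$ be a family of curves over a variety, with generically finite moduli map. Suppose that $J\mathcal C$ is isogenous over $S$ to*
$$A_0\times\mathcal A_1^{k_1}\times\dots\times\mathcal A_r^{k_r}.$$
*Here $A_0$ is a constant abelian variety, possibly zero, the $\mathcal A_i$ are abelian schemes of relative dimension $g_i\ge1$, and $k_i\ge1$. If $A_0\ne0$ or $\sum k_i\ge2$, then*
$$\dim S\le\sum_{i=1}^r(2g_i-1).$$

For $A_0=0$, $r=2$ and $k_1=k_2=1$, this is the bound of Ciliberto, van der Geer and Teixidor i Bigas [CGT], which is attained by covers of elliptic curves. For Jacobians isogenous to $A^k$ their bound reads $2kg-2$, whereas Theorem 1.4 gives $2g-1$.

More recent work treats special subvarieties. De Gaay Fortman and Shankar [GSh] exclude all powers along certain Shimura curves, and bounded powers along certain Hodge generic curves. The preprint [CO] proves the Coleman–Oort conjecture in genus at least $1000$. These results do not apply to an arbitrary $Z$ as above.

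**Remark 1.5.** Neither threshold in Theorem 1.1 can be lowered to $g$. For $g\geq 2$, the two isomorphic hyperelliptic curves
$$X_\pm:\ u^2=(t\pm1)\prod_{i=1}^g(t^2-c_i)$$
depend on $g$ moduli. Their normalized fibre product $C$ over $\mathbb P^1$ is a $(\mathbb Z/2)^2$-cover whose third intermediate curve is rational. Hence $JC$ is isogenous to $(JX_+)^2$.

The threshold in (2) is therefore within one of being optimal. We do not know whether $\dim Z\ge g+1$ suffices, either inside $\mathcal H_g$ or in general.

### 1.1. Outline of the argument

Suppose that $JC$ is isogenous to $A^k$ along $Z$, so that $H^0(K_C)=V\otimes\mathbb C^k$ with $\dim V=g$. If $\dim Z>g$, every $x\in V$ is killed by a nonzero tangent vector to $Z$. This vector kills the $k$ forms spanning $x\otimes\mathbb C^k$, so pairs of them have adjoint classes in the sense of Collino and Pirola [CP]. Naranjo and Pirola combine a dimension count with adjoint classes in this way in [NP, Section 3].

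Call $U\subset V$ closed if $U\otimes\mathbb C^k$ is stable under taking adjoints. We show in Proposition 3.3 that a closed subspace containing a general $x$ is killed by no nonzero tangent vector. It remains to produce a closed subspace that violates this.

Under condition (1), we add components of adjoint classes to $\mathbb Cx$ until the subspace is closed. A symmetry shows that each added dimension costs at most one tangent direction. Under condition (2), the line $\mathbb Cx$ is already closed. To see this, we show that certain components of the Ceresa normal function satisfy a linear differential system. We solve the system by iterated integrals, and the monodromy of the solutions forces these components to be locally constant.

### 1.2. Conventions

Varieties are irreducible. A property holds for a very general point if it holds outside a countable union of proper closed subvarieties. Curves and isogenies occur in countably many algebraic families. Thus, if they exist for the very general member of $Z$, they exist in a family over a smooth variety with a dominant generically finite map to $Z$. We call this *spreading out*. The Gauss–Manin connection is denoted by $\nabla$ and the intersection pairing by $\langle\ ,\ \rangle$.

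## 2. Preliminaries

### 2.1. Adjoint classes

Let $\mathcal C\to S$ be a family of curves of genus at least two over a smooth base. Let $C$ be the fibre over $s$ and let $\xi\in T_sS$. For $\alpha\in H^0(K_C)$, write $\xi\alpha\in H^1(\mathcal O_C)$ for the cup product with the Kodaira–Spencer class. We say that $\xi$ *kills* $\alpha$ if $\xi\alpha=0$.

A *lift* of $\xi$ is a meromorphic section $\tilde\xi$ of $T_{\mathcal C}|_C$ that projects to $\xi$. Locally $\tilde\xi=\xi_0+v$, where $\xi_0$ is a holomorphic lift and $v$ is a meromorphic vector field on $C$. Up to a universal sign, the principal parts of $v$ represent the Kodaira–Spencer class, and those of $v\alpha$ represent $\xi\alpha$. If $\alpha$ is extended to the nearby fibres, then
$$L_{\tilde\xi}\alpha=L_{\xi_0}\alpha+d(v\alpha)$$
is a meromorphic form on $C$ without residues, whose periods are those of $\nabla_\xi\alpha$.

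If $\xi$ kills $\alpha$, we choose the extension so that $\nabla_\xi\alpha=0$. Then $L_{\tilde\xi}\alpha=dF_\alpha$ for a rational function $F_\alpha$, unique up to a constant, and
$$F_\alpha-v\alpha\ \text{ is holomorphic.}\tag{2.1}$$
If $\xi$ kills two independent forms $\alpha,\beta$, it follows that
$$\omega_\xi(\alpha,\beta)=\alpha F_\beta-\beta F_\alpha$$
is holomorphic.

Adding a rational vector field $v'$ to $\tilde\xi$ adds $v'\alpha$ to $F_\alpha$ and $v'\beta$ to $F_\beta$, which leaves this form unchanged. Its class modulo $\mathbb C\alpha+\mathbb C\beta$ is thus well defined and linear in $\xi$. Up to sign, it is the *adjoint class* of [CP]. Indeed, by (2.1), prescribing the value $F_\alpha$ on $\tilde\xi$ lifts $\alpha$ to a section of the extension of $K_C$ by $\mathcal O_C$ defined by $\xi$.

We may normalize the lift so that $F_\alpha=0$. Then $v\alpha$ is holomorphic, and it restricts to a well-defined function $f_\xi$ on the scheme $E=\operatorname{div}\alpha$. By (2.1),
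$$\omega_\xi(\alpha,\beta)|_E=f_\xi\cdot\beta|_E.\tag{2.2}$$

**Lemma 2.1.** *Suppose that $\xi,\eta\in T_sS$ kill the independent forms $\alpha,\beta$.*

1. *We have $\xi\,\omega_\eta(\alpha,\beta)=\eta\,\omega_\xi(\alpha,\beta)$ in $H^1(\mathcal O_C)$.*
2. *If $\alpha,\beta$ have no common zero and their adjoint class for $\xi$ vanishes, then the Kodaira–Spencer class of $\xi$ is zero.*
3. *If all fibres are hyperelliptic, then the adjoint class vanishes.*

Item (1) is analogous to the cubic condition of Donagi and Markman [DM]. For (2) and (3), compare [CP, Theorem 1.1.8] and [NP, Section 3].

*Proof.* (1) By (2.2), both sides are represented by the principal parts of $f_\xi f_\eta\beta/\alpha$.

(2) We can arrange that $F_\alpha=F_\beta=0$. By (2.1), both $v\alpha$ and $v\beta$ are holomorphic, so $\tilde\xi$ has no poles.

(3) Choose $\tilde\xi$ invariant under the hyperelliptic involution, and choose $F_\alpha,F_\beta$ anti-invariant. Then $\omega_\xi(\alpha,\beta)$ is an invariant holomorphic form, hence zero. $\square$

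### 2.2. Linear systems stable under adjunction

**Lemma 2.2.** *Let $\Lambda\subset H^0(K_C)$ have dimension $n+1\ge2$. Suppose that $\xi$ kills $\Lambda$ and that $\omega_\xi(\alpha,\beta)\in\Lambda$ for all independent $\alpha,\beta\in\Lambda$. Then one of the following holds:*

- *(a) all these adjoint classes vanish;*
- *(b) $n\ge2$, and the moving part of $|\Lambda|$ maps $C$ onto a rational normal curve in $\mathbb P^n$.*

*Proof.* Let $B$ be the base divisor of $\Lambda$ and let $\alpha\in\Lambda$ be general. Then $\operatorname{div}\alpha=B+N$, with $N$ reduced and disjoint from $B$. Normalize the lift by $F_\alpha=0$. By (2.2), the $n$-dimensional space $\Lambda|_N$ is stable under multiplication by $f_\xi$.

Suppose that $f_\xi$ takes a constant value $c$ on $N$. Then the poles of $\tilde\xi-c/\alpha$ are bounded by $B$. For this lift, (2.1) shows that $F_\beta$ is constant for every $\beta\in\Lambda$. This gives (a).

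Otherwise, write $N=N_1\sqcup N_2$, where $N_1$ is a level set of $f_\xi$ and both parts are nonempty. Their characteristic functions are polynomials in $f_\xi$, so
$$\Lambda|_N=\Lambda|_{N_1}\oplus\Lambda|_{N_2}.$$
The summands have dimensions $n_1,n_2\ge1$ with $n_1+n_2=n$.

Let $\Gamma\subset\mathbb P^n$ be the image of $C$. By the general position theorem, any $n$ points of a general hyperplane section of $\Gamma$ are linearly independent [ACGH, III.1]. Since $n_i<n$, the image of $N_i$ consists of $n_i$ points. Thus $\deg\Gamma\le n$, which gives (b). $\square$

## 3. Jacobians with repeated isogeny factors

This section is devoted to Theorem 1.4, whose notation and hypotheses we keep. By the Torelli theorem we may assume that $r\ge1$. After shrinking, we may also assume that $S$ is smooth and that its period map is an immersion.

Fix a very general point $s$, with fibre $C$ and tangent space $T$. Every nonzero element of $T$ has nonzero Kodaira–Spencer class.

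### 3.1. Closed subspaces

Let $V_0$ be the space of holomorphic one-forms on $A_0$, and $V_i$ that on the fibre of $\mathcal A_i$. Put $W_i=\mathbb C^{k_i}$. The isogeny gives a decomposition
$$H^0(K_C)=V_0\oplus\bigoplus_{i=1}^rV_i\otimes W_i,$$
which comes from a decomposition of variations of Hodge structure. Hence $T$ kills $V_0$ and acts on $V_i\otimes W_i$ through the first factor.

Let $V=V_1\oplus\dots\oplus V_r$. For a graded subspace $U=\bigoplus U_i\subset V$, set
$$\Lambda(U)=V_0\oplus\bigoplus_iU_i\otimes W_i,\qquad T_U=\{\xi\in T:\xi U=0\},\qquad \delta(U)=\dim U+\dim T_U.$$
For $x=(x_i)\in V$, put $U_x=\bigoplus\mathbb Cx_i$. If $x$ is general, then $\dim\Lambda(U_x)\ge2$ by hypothesis.

**Definition 3.1.** A graded subspace $U$ is *closed* if $\omega_\xi(\alpha,\beta)\in\Lambda(U)$ for all $\xi\in T_U$ and all independent $\alpha,\beta\in\Lambda(U)$.

**Lemma 3.2.** *Every $x\in V$ lies in a closed subspace $U$ with $\delta(U)\ge\delta(U_x)$.*

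*Proof.* Among the graded subspaces $U\supset U_x$ with $\delta(U)\ge\delta(U_x)$, choose one of maximal dimension. Fix independent $\alpha,\beta\in\Lambda(U)$, an index $i\ge1$ and $\lambda\in W_i^*$. Projecting $\omega_\xi(\alpha,\beta)$ to $V_i\otimes W_i$ and applying $\lambda$ defines a linear map
$$a:T_U\longrightarrow V_i/U_i.$$
By Lemma 2.1(1), we have $\xi\,a(\eta)=\eta\,a(\xi)$. So the kernel of $a$ kills the image of $a$.

Let $U'$ be obtained from $U$ by replacing $U_i$ with the preimage of $\operatorname{im}a$. Then
$$\dim U'=\dim U+\operatorname{rk}a,\qquad \dim T_{U'}\ge\dim T_U-\operatorname{rk}a.$$
Hence $\delta(U')\ge\delta(U)$, and maximality gives $a=0$. As $\alpha,\beta,i,\lambda$ were arbitrary, $U$ is closed. $\square$

### 3.2. Closed subspaces through a general vector

**Proposition 3.3.** *For general $x\in V$, every closed subspace $U$ containing $x$ satisfies $T_U=0$.*

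*Proof.* We distinguish two cases.

*Case 1: $\Lambda(U_x)$ is base point free for general $x$.*

Suppose that, for a Zariski dense set of $x$, there is a closed $U\ni x$ with $T_U\ne0$. We may assume that $\Lambda(U)$ is base point free, so that it contains a base point free pencil. By Lemma 2.1(2) and (3), alternative (a) of Lemma 2.2 fails for every nonzero $\xi\in T_U$, and $C$ is not hyperelliptic. Consequently
$$\Lambda(U)=\operatorname{Sym}^n\Pi,\qquad n\ge2,$$
where $\Pi\subset H^0(M)$ is a base point free pencil and $M^{\otimes n}\cong K_C$.

There are finitely many such pairs $(n,M)$. For one of them, the locus of pairs $(x,\Pi)$ with $\Lambda(U_x)\subset\operatorname{Sym}^n\Pi$ dominates $V$. Choose a smooth point $(x,\Pi)$ of this locus at which the projection to $V$ is submersive.

For $w\in W_i$, write $x_i\otimes w$ as a form of degree $n$ in a basis of $\Pi$, and differentiate along the locus. Since the derivative of $x$ is arbitrary, we obtain
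$$H^0(K_C)\subset\operatorname{Sym}^{n-1}\Pi\cdot H^0(M).$$
Now restrict to a divisor $D\in|\Pi|$. The space $\Pi|_D$ has dimension one, so the right side restricts to a space of dimension at most $h^0(M)-1$. By Riemann–Roch, the left side restricts to a space of dimension $\deg M-h^0(M)+1$. Thus
$$\deg M\le2(h^0(M)-1).$$
As $0<\deg M<\deg K_C$, Clifford's theorem implies that $C$ is hyperelliptic, a contradiction.

*Case 2: $\Lambda(U_x)$ has a base point for general $x$.*

For $c\in C$, consider the set of $x$ such that $\Lambda(U_x)$ vanishes at $c$. It is empty or a proper linear subspace of $V$, because $K_C$ is base point free. These sets cover a dense open subset of $V$, so infinitely many of them are hyperplanes.

On the other hand, each nonzero summand of $H^0(K_C)$ has only finitely many base points. It follows that $V_0=0$ and $r=1$, and that evaluation at any $c$ is a bilinear form of rank one on $V\times W$. Here $W=W_1$, which has dimension at least two.

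The canonical map therefore factors through the Segre variety. So $K_C=L\otimes L'$, with base point free subspaces $V\subset H^0(L)$ and $W\subset H^0(L')$, and $x\otimes w$ is the product $xw$. Since $s$ is very general, the rank one condition holds on every fibre.

Choose $w,w'\in\mathbb Q^{k_1}\subset W$ without common zeros on $C$, and such that $w$ has simple zeros. The quotient
$$h=(x\otimes w')/(x\otimes w)$$
is independent of $x$ and defines a holomorphic map $\mathcal C\to\mathbb P^1$ near $C$. There are only countably many such pairs $w,w'$, and $s$ is very general. Hence the induced covers of $\mathbb P^1$ have constant topological type near $s$.

Take $x$ such that $\alpha=x\otimes w$ vanishes at no ramification point of $h|_C$. This holds for general $x$. Put $\beta=x\otimes w'$. Let $U\ni x$ be closed and let $\xi\in T_U$. Extend $x$ with $\nabla_\xi x=0$, and let $\tilde\xi$ be the lift with $\tilde\xi h=0$. Its poles lie at ramification points of $h|_C$.

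From $\beta=h\alpha$ we get $dF_\beta=h\,dF_\alpha$. Writing $\omega=\omega_\xi(\alpha,\beta)$, we find
$$d(\omega/\alpha)=d(F_\beta-hF_\alpha)=-F_\alpha\,dh.\tag{3.1}$$

**Claim.** *The function $F_\alpha$ is constant.*

Apply Lemma 2.2 to $\Lambda(U)$. In case (a), $\omega/\alpha$ is a linear combination of $1$ and $h$, and the claim follows from (3.1).

In case (b), let $\pi:C\to\mathbb P^1$ be the map onto the rational normal curve. Both $h$ and $\omega/\alpha$ are rational functions of $\pi$, hence so is $F_\alpha$. Since the topological type of $h$ is constant, its factorization through $\pi$ extends to the nearby fibres. On each of them $\operatorname{Tr}_\pi\alpha=0$, because $\mathbb P^1$ has no holomorphic one-forms.

Differentiate this identity in the direction $\xi$, keeping the local coordinate $h$ fixed. This gives $\operatorname{Tr}_\pi(dF_\alpha)=0$. As $dF_\alpha$ is a pullback under $\pi$, it vanishes. The claim is proved.

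By the claim and (2.1), the poles of $\tilde\xi$ are zeros of $\alpha$. By the choice of $x$, there are no poles. Thus $\xi=0$. $\square$

### 3.3. The dimension bound

*Proof of Theorem 1.4.* Put $g=\sum g_i=\dim V$ and let $x\in V$ be general. Killing $x_i$ imposes at most $g_i$ linear conditions on $T$. Hence
$$\delta(U_x)\ge r+\dim S-g.$$
Let $U$ be as in Lemma 3.2. By Proposition 3.3, we have $\delta(U)=\dim U\le g$. Therefore $\dim S\le2g-r$. $\square$

## 4. Iterated integrals on hyperelliptic curves

We now set up and solve the differential system needed under condition (2). Throughout this section, $g\ge3$.

### 4.1. Deformations of hyperelliptic curves

Let $P_n$ be the space of polynomials in $t$ of degree at most $n$. Let $Q$ be the space of tuples $(b_1,\dots,b_{2g+2})$ of distinct complex numbers whose last three entries have prescribed values. It is an open subset of $\mathcal M_{0,2g+2}$, and it carries the family
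$$X:\ u^2=f(t)=\prod_i(t-b_i),$$
with Weierstrass sections $o_1,\dots,o_{2g+2}$.

Let $\mathbb H$ be the local system with fibre $H=H^1(X,\mathbb C)$. Its monodromy is Zariski dense in $\operatorname{Sp}(H)$ by [A'C]. We identify each fibre $V$ of the Hodge bundle $\mathcal V$ with $P_{g-1}$, via $x\mapsto x\,dt/u$.

A tangent vector $\xi=(\dot b_i)$ defines the functional
$$\xi(q)=\sum_i\dot b_i\,\frac{q(b_i)}{f'(b_i)}$$
on $P_{2g-2}$. This identifies the tangent spaces of $Q$ with $P_{2g-2}^*$. Taking residues at the $o_i$ shows that $\langle\nabla_\xi x,y\rangle$ is a fixed nonzero multiple of $\xi(xy)$ for $x,y\in V$.

Let $p$ be a polynomial of degree $n\le g-1$ that is coprime to $f$. We say that $\xi$ is *supported on $p$* if it annihilates $pP_{2g-2-n}$. In that case there is $v\in p^{-1}P_{n+2}$ with $v(b_i)=\dot b_i$ for all $i$. Indeed, by the residue theorem, the vectors $(v(b_i))_i$ lie in the annihilator of $pP_{2g-2-n}$ in $\mathbb C^{2g+2}$, and both spaces have dimension $n+3$.

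The vector field $\xi+v\,\partial_t$ then induces a lift $\tilde\xi$ along $X$. It is tangent to the sections $o_i$, and its poles are bounded by the zeros of $p$. So, for a section $x$ of $\mathcal V$ whose value at the given point is divisible by $p$, the form $L_{\tilde\xi}x$ is holomorphic. Hence
$$L_{\tilde\xi}x=\nabla_\xi x\in V.\tag{4.1}$$

For the rest of the section, let $S\to Q$ be an unramified morphism from a smooth variety of dimension at least $g+2$. The case $S=Q$ is allowed. For $s\in S$, let $I\subset P_{2g-2}$ be the annihilator of $T=T_sS$. Then
$$\dim I\le g-3.\tag{4.2}$$

**Lemma 4.1.** *The pullback of $\mathbb H$ to $S$ is irreducible. A very general fibre satisfies $\operatorname{End}(JX)=\mathbb Z$.*

*Proof.* By [De, Section 4], the local system is semisimple and the Hodge components of a flat endomorphism are flat. Suppose that it is reducible. Then some such component is not scalar. One of its eigenspaces is a nonzero proper local subsystem, whose fibre $H_1$ is compatible with the Hodge decomposition.

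After complex conjugation, we may assume that $h^{1,0}(H_1)\ge h^{0,1}(H_1)$. The spaces $V_1=V\cap H_1$ and $V_2=V\cap H_1^\perp$ are then nonzero, and their dimensions add up to at least $g$. Flatness gives $V_1V_2\subset I$. Comparing degrees of polynomials, we get
$$\dim V_1V_2\ge\dim V_1+\dim V_2-1\ge g-1,$$
contrary to (4.2).

The second assertion follows by applying the first to varieties étale over $S$. $\square$

### 4.2. Stationary forms

**Definition 4.2.** A holomorphic multilinear form $F$ on $\mathcal V$, defined over an open subset of $S$, is *stationary* if
$$\xi\big(F(x_1,\dots,x_l)\big)=\sum_iF(x_1,\dots,\nabla_\xi x_i,\dots,x_l)\tag{4.3}$$
whenever $\xi\in T_sS$ is supported on a polynomial $p$ that divides all $x_i(s)$.

The difference of the two sides depends only on the values $x_i(s)$. It therefore suffices to test (4.3) on sections with $\nabla_\xi x_i=0$. Stationarity is preserved by linear combinations, tensor products, permutation of the arguments, and restriction from $Q$ to $S$.

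We use two direct summands of the third tensor power. Let $\mathbb S_0=\operatorname{Sym}^3$, and let $\mathbb S_1$ be the degree three part of the free Lie algebra. For $m\in\{0,1\}$, let $\operatorname{St}_m$ be the sheaf of stationary sections of $\mathbb S_m(\mathcal V^*)$.

**Lemma 4.3.** *The stalks of $\operatorname{St}_m$ on $S$ have dimension at most $(m+1)\binom{2g+2}{3}$. Restriction of stationary germs from $Q$ to $S$ is injective.*

*Proof.* Put $n=g-1-m$. We first show that an element of $\mathbb S_m(V^*)$ is determined by its restrictions to the subspaces $pP_m$, for $p\in P_n$.

View tensors as polynomials in $t_1,t_2,t_3$. The dual assertion is that the multiplication map
$$\operatorname{Sym}^3P_n\otimes\mathbb S_m(P_m)\longrightarrow\mathbb S_m(V)$$
is surjective. This is clear for $m=0$. The space $\mathbb S_1(P_1)$ has the basis
$$2t_2-t_1-t_3,\qquad t_1t_2+t_2t_3-2t_1t_3.$$
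The quotient of these two polynomials is not symmetric, so the map is injective for $m=1$. It is then bijective, since both sides have dimension $(g^3-g)/3$.

For $p\in P_n$, define
$$\rho_p:T\longrightarrow P_{g-1+m}^*,\qquad\rho_p(\xi)(q)=\xi(pq).$$
This map fails to be surjective exactly when $pq\in I$ for some $q\ne0$. A nonzero polynomial has finitely many divisors up to scalars, so such $p$ form a cone of dimension at most $\dim I$. By (4.2), this cone has codimension at least two in $P_n$.

Let $F$ be a nonzero germ of $\operatorname{St}_m$ at $s$, with leading Taylor term $F_j$ of degree $j$. For general $p$, the kernels of $\rho_p$ form a subbundle of the tangent bundle near $s$. Apply (4.3) to a vector field in this subbundle and to constant sections in $pP_m$. The right side vanishes to order at least $j$ at $s$. Hence $F_j(\xi)|_{pP_m}$ is invariant under translation of $\xi$ by $\ker\rho_p$.

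By continuity, this holds whenever $\rho_p$ is surjective. Identifying $pP_m$ with $P_m$, we can thus write
$$F_j(\xi)|_{pP_m}=G(p,\rho_p\xi)\in\mathbb S_m(P_m^*),$$
where $G$ is homogeneous of degree $j$ in its second argument. The coefficients of $G$ are regular in $p$ outside codimension two, so they are polynomials. Scaling $p$ shows that they have degree $3-j$.

Therefore $G$ is a cubic form of bidegree $(3-j,j)$ on the $2g$-dimensional space $P_n\oplus P_{g-1+m}^*$, with values in a space of dimension $m+1$. It is nonzero by the first step. Filtering the stalk by order of vanishing gives the dimension bound.

Finally, apply this description to a nonzero germ on $Q$. Since $\rho_p|_T$ is surjective for general $p$, its leading term has nonzero restriction to $T$. $\square$

### 4.3. The solutions and their monodromy

Flat multilinear forms on $\mathbb H$ restrict to stationary forms on $\mathcal V$, which we call *periods*. By density of the monodromy, a flat form gives the zero period on $Q$ exactly when it vanishes on every Lagrangian subspace.

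Let $\mathbb V_m$ be the quotient of $\mathbb S_m(\mathbb H^*)$ by such forms. It underlies a rational variation of Hodge structure. As a symplectic representation, $\mathbb S_0(H^*)$ is irreducible. The representation $\mathbb S_1(H^*)$ is the sum of an irreducible representation and the space of brackets of $H^*$ with the symplectic form. Hence
$$\operatorname{rk}\mathbb V_0=\binom{2g+2}{3},\qquad\operatorname{rk}\mathbb V_1=2\binom{2g+1}{3}-2g.$$

**Proposition 4.4.** *On $S$ we have $\operatorname{St}_0=\mathbb V_0$, and there is an exact sequence of local systems*
$$0\longrightarrow\mathbb V_1\longrightarrow\operatorname{St}_1\longrightarrow(\mathbb H^*)^{\oplus(2g+2)}\longrightarrow0.$$
*In particular, $H^0(S,\operatorname{St}_m/\mathbb V_m)=0$ for $m=0,1$.*

The additional solutions are iterated integrals. Colombo [Co] used iterated integrals at Weierstrass points, and their behaviour under separating Dehn twists, to study Collino's cycles.

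*Proof.* The last assertion follows from the others and Lemma 4.1. Note that
$$\operatorname{rk}\mathbb V_1+2g(2g+2)=2\binom{2g+2}{3}.$$
By Lemma 4.3, it therefore suffices to construct an injection $(\mathbb H^*)^{\oplus(2g+2)}\to\operatorname{St}_1/\mathbb V_1$ over $Q$.

*Step 1: construction.* Let $\gamma$ be a path on $X$ between Weierstrass points. The iterated integrals $\int_\gamma x_1\cdots x_l$ of holomorphic forms depend only on the homotopy class of $\gamma$.

These integrals are stationary. To see this, let $\xi$ be supported on $p$, move $\gamma$ off the zeros of $p$, and transport it by the lift $\tilde\xi$ of Section 4.1. The derivative of the integral is the sum of the integrals in which one $x_i$ is replaced by $L_{\tilde\xi}x_i$. Now apply (4.1).

The generating series of these integrals is multiplicative in $\gamma$, and its logarithm is a Lie series in $V^*$ [Ch]. Write its terms of degrees one, two and three as
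$$\ell_\gamma+c_\gamma+n_\gamma.$$
All three are stationary. For a loop, $\ell_\gamma$ is the period given by its homology class.

The group $\pi_1(X,o_1)$ is generated by loops lying over arcs from $b_1$ to the other branch points. The hyperelliptic involution inverts these loops and acts trivially on $\bigwedge^2V^*$. Hence $c_\gamma=0$ for each of them.

The Baker–Campbell–Hausdorff formula now has three consequences:

- $c_\gamma$ is a period for every loop at $o_1$;
- for a path from $o_1$ to $o_j$, the class of $c_\gamma$ modulo periods depends only on $j$;
- on $\pi_1(X,o_1)$, the map $\gamma\mapsto n_\gamma$ is additive modulo periods.

Choose a path from $o_1$ to $o_j$ for each $j\ge2$, and call its degree two term $c_j$. We obtain $2g+2$ morphisms $\mathbb H^*\to\operatorname{St}_1/\mathbb V_1$, namely
$$\ell_\gamma\longmapsto n_\gamma\qquad\text{and}\qquad\ell\longmapsto[\ell,c_j]\quad(2\le j\le2g+2).$$

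*Step 2: injectivity of their sum.* Suppose that the kernel is nonzero. Since $\mathbb H$ is irreducible, there are constants $a_j$, not all zero, such that
$$a_1n_\gamma+\sum_{j\ge2}a_j[\ell_\gamma,c_j]\quad\text{is a period for every }\gamma\in\pi_1(X,o_1).\tag{4.4}$$

Let $J\subset\{2,\dots,2g+2\}$ have three elements, and choose a disc containing exactly the corresponding branch points. Its preimage $\Sigma\subset X$ is a torus with one boundary component. The Dehn twist $\tau$ about $\partial\Sigma$ occurs as monodromy over $Q$: it is the square of either lift of the twist about the boundary of the disc. It acts trivially on $H$, hence on periods.

The logarithm attached to $\partial\Sigma$ begins with $\kappa=[\ell',\ell'']$, where $\ell',\ell''$ is a symplectic basis of $H_1(\Sigma)$. With suitable orientations,
$$\tau c_j=c_j+\kappa\quad(j\in J),\qquad\tau c_j=c_j\quad(j\notin J).$$
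The form $\kappa$ does not vanish on all Lagrangian subspaces, so it is a nonzero period. If $\gamma$ is a homologically nontrivial loop, then $\ell_\gamma|_V\ne0$. Hence $[\ell_\gamma,\kappa]$ is a nonzero germ, the bracket being taken in a free Lie algebra.

First take such a loop $\gamma$ disjoint from $\Sigma$. Applying $\tau-1$ to (4.4) gives $\sum_{j\in J}a_j=0$. As $J$ is arbitrary, $a_j=0$ for all $j\ge2$.

Next let $\gamma$ enter $\Sigma$, traverse a nonseparating loop there, and return along the same path. Then $\tau$ conjugates $\gamma$ by the boundary loop, so
$$\tau n_\gamma-n_\gamma=\pm[\kappa,\ell_\gamma]\ne0.$$
Thus $a_1=0$ as well, a contradiction. $\square$

## 5. Proof of the main theorem

### 5.1. The Ceresa normal function

Let $\mathcal C\to S$ be a family of curves of genus at least three, with a section, over a smooth variety. Let $\mathcal H_C$ be its bundle of first cohomology groups. The Abel–Jacobi image of the cycle $C-C^-$ in $JC$ is a normal function. Its local lifts $\nu$ are holomorphic linear forms on $\bigwedge^3\mathcal H_C$. They are defined up to flat integral forms and forms vanishing on $F^2$.

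We use three known facts.

**(N1)** The derivative $\nabla\nu$ vanishes on $F^3\bigwedge^3\mathcal H_C$. This is Griffiths transversality.

**(N2)** Suppose that $\xi$ kills the independent forms $\alpha,\beta$, and that $\gamma\in H^1(C,\mathbb C)$ is orthogonal to both. Then $(\nabla_\xi\nu)(\alpha\wedge\beta\wedge\gamma)$ is independent of the lift, and is a fixed nonzero multiple of $\langle\omega_\xi(\alpha,\beta),\gamma\rangle$. This is the formula of Collino and Pirola [CP].

**(N3)** The normal function is admissible [Sa], and so are its images under morphisms of variations of Hodge structure. An admissible normal function for a variation $\mathbb V$ whose class in $H^1(S,\mathbb V_{\mathbb C})$ vanishes has flat local lifts.

The last assertion follows from the theorem of the fixed part [SZ, (4.19)]. Indeed, for the associated extension $0\to\mathbb V\to\mathbb E\to\mathbb Q\to0$, the map $H^0(S,\mathbb E)\to\mathbb Q$ is then a surjection of mixed Hodge structures. So $1$ lifts to a flat section of $F^0$.

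**Proposition 5.1.** *Let $S\to Q$ be as in Section 4, with hyperelliptic family $\mathcal X$. Let $\mathcal C\to S$ be a family of curves with a section, such that $J\mathcal C$ is isogenous to $(J\mathcal X)^k$ for some $k\ge2$. Then every line $\mathbb Cx\subset V$ is closed in the sense of Definition 3.1.*

*Proof.* Write $H^1(C,\mathbb C)=H\otimes W$ with $W=\mathbb C^k$, and put $x_w=x\otimes w$. By Lemma 4.1, the intersection form is the tensor product of the form on $H$ with a nondegenerate form on $W$.

Fix $w,w',w''\in\mathbb Q^k$ and pull $\nu$ back along
$$x\otimes y\otimes z\longmapsto x_w\wedge y_{w'}\wedge z_{w''}.$$
We use the functorial decomposition
$$(H^*)^{\otimes3}\cong\mathbb S_0(H^*)\oplus\mathbb S_1(H^*)^{\oplus2}\oplus{\textstyle\bigwedge^3}H^*.$$
Each of the first three components gives an admissible normal function for $\mathbb V_m(-1)$, with $m=0$ or $1$.

By (N1), the restrictions of its local lifts to $\mathcal V$ are stationary. On overlaps they differ by rational periods, and these differences represent its class in $H^1(S,\mathbb V_m)$. The restrictions define a global section of $\operatorname{St}_m/\mathbb V_m$, which is zero by Proposition 4.4. They are therefore periods themselves, and the class vanishes. By (N3), all three normal functions have flat local lifts.

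Now let $\xi$ kill $x\in V$, and let $z\in H$ be orthogonal to $x$. Alternating forms vanish on $(x,x,z)$. So do forms that vanish on all Lagrangian subspaces, because $x$ and $z$ lie in a common one. Hence
$$(\nabla_\xi\nu)(x_w\wedge x_{w'}\wedge z_{w''})=0.$$
By linearity this holds for all $w,w',w''\in W$. By (N2), the form $\omega_\xi(x_w,x_{w'})$ is orthogonal to $x^\perp\otimes W$. Thus it lies in $x\otimes W$. $\square$

### 5.2. Conclusion

*Proof of Theorem 1.1.* Suppose that $A^k$ is isogenous to a Jacobian for some $k\ge2$. Spread this out to an isogeny $\mathcal A^k\to J\mathcal C$ over a variety generically finite over $Z$. The moduli map of $\mathcal C$ is generically finite, because isogeny classes in $\mathcal A_g$ are countable. Theorem 1.4 gives $\dim Z\le2g-1$, which settles case (1).

In case (2), choose a component $Z_0$ of $Z\cap\mathcal H_g$ of dimension at least $g+2$, and a very general member $X$. We prescribe the three fixed branch points so that the preimage of $Z_0$ in $Q$ dominates $Z_0$. By Lemma 4.1, $\operatorname{End}(JX)=\mathbb Z$.

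**Claim.** *The power $(JX)^k$ is isogenous to the Jacobian of a smooth curve.*

Specialize $A$ to $JX$ along a disc. After base change, $C$ specializes to a stable curve $C_0$. It has compact type, and $JC_0$ is isogenous to $(JX)^k$.

Suppose that $C_0$ is singular. Then $H^1(C_0,\mathbb Z)$ is the orthogonal sum of two nonzero Hodge substructures. Since $\operatorname{End}(JX)=\mathbb Z$, each is rationally of the form $H^1(X,\mathbb Q)\otimes W'$ with $W'\subset\mathbb Q^k$. Under parallel transport they remain Hodge substructures of $H^1(A,\mathbb Q)\otimes\mathbb Q^k$. The Jacobian of a nearby smooth fibre is then a nontrivial product of principally polarized abelian varieties. This contradicts the irreducibility of its theta divisor, and proves the claim.

Spreading out the claim over $Z_0$, we obtain a family as in Proposition 5.1. At a very general point, take a general $x\in V$. The line $\mathbb Cx$ is closed, and
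$$\dim T_{\mathbb Cx}\ge\dim Z_0-g\ge2.$$
This contradicts Proposition 3.3. $\square$

## 6. Powers isogenous to products of Jacobians

It remains to prove the two applications.

*Proof of Corollary 1.2.* The abelian variety $JX$ is simple. Under (1) this follows from Theorem 1.4, since a nontrivial decomposition would give $\dim Z\le2g-2$. Under (2) it follows from Lemma 4.1 by specialization.

Hence $JC_i$ is isogenous to $(JX)^{k_i}$, with $k_i\ge1$ and $\sum k_i=k$. Theorem 1.1, applied to the closure of $Z$ in $\mathcal A_g$, gives $k_i=1$ for all $i$.

If $g>3\operatorname{codim}(Z)+4$, then by [MNP] the Jacobian of a very general member of $Z$ is isogenous to the Jacobian of no other curve. So $C_i\cong X$. $\square$

*Proof of Theorem 1.3.* Let $B_1,\dots,B_m$ be the pairwise non-isogenous simple factors of $A$, of dimensions $g_1,\dots,g_m$. Spread out these factors and an isogeny $A^k\to JC_1\times\dots\times JC_n$ over a variety $S$ generically finite over $Z$. The joint moduli map of $C_1,\dots,C_n$ is generically finite.

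Let $d_j$ be the number of moduli of $C_j$ along a component of a general fibre of the joint moduli map of $C_1,\dots,C_{j-1}$. Then $\dim Z=\sum d_j$.

Call a simple factor of $JC_j$ *new* if it occurs in no earlier Jacobian. The other factors become constant along that fibre, after a generically finite base change. There are three possibilities.

- If $JC_j$ has no new factor, then $d_j=0$.
- If $JC_j$ is isogenous to a new factor $B_i$, then $d_j\le\max(3g_i-3,1)$.
- Otherwise $JC_j$ is not simple. Apply Theorem 1.4 to a subvariety of the fibre that is generically finite over the moduli image of $C_j$. This gives $d_j\le\sum(2g_i-1)$, where the sum runs over the new factors.

Each $B_i$ is new exactly once, and $2g_i-1\le\max(3g_i-3,1)$. Therefore
$$\dim Z\le\sum_{i=1}^m\max(3g_i-3,1)\le\sum_{i=1}^m(3g_i-2).$$
If $A$ is not simple, then $m\ge2$ or $g_1\le g/2$, and the last sum is at most $3g-4$. If $A$ is simple, the first sum equals $3g-3$. This proves the bound.

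In case of equality $A$ is simple, so $JC_1$ is isogenous to a power of $A$. For $g\ge3$ we have $3g-3\ge2g$, and the exponent is one by Theorem 1.1. For $g=2$ we have $Z=\mathcal A_2$, whose general member is a Jacobian. $\square$
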